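\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\DG}{\Delta_{(i)}/G/1}
\newcommand{\dconv}{\stackrel{\mathrm d}{\rightarrow}}
\newcommand{\Pconv}{\stackrel{\mathbb P}{\rightarrow}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\id}{\mathrm{id}}

\title{Finite-pool queues with heavy-tailed services: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\DG$ queue, each of $n$ customers visits a single server once, at an independent exponential time. Bet, van der Hofstad and van Leeuwaarden showed that, at critical load and for service times with tail index $\alpha\in(1,2)$, the rescaled queue length converges to a reflected $\alpha$-stable process with parabolic drift. We give a short proof of this theorem. When a service in progress is counted fractionally, the unreflected queue length is exactly a linearly interpolated random walk, read at the number of customers served, plus an arrival term. Doob's inequality turns the arrival term into the parabola, and the same representation shows that the walk is read at asymptotically constant speed. No limit theorem for renewal processes is needed.
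\end{abstract}

\section{Introduction}
The $\DG$ queue of Honnappa, Jain and Ward \cite{HJW} describes a server whose customers come from a finite pool. Every customer picks an arrival time independently of the others and never returns. With exponential arrival times the arrival rate falls as the pool empties, so a queue that starts at critical load slowly becomes underloaded. On a suitable time scale this effect competes with the random fluctuations of the queue.

Bet, van der Hofstad and van Leeuwaarden identified the outcome. For service times of finite variance the limit is a reflected Brownian motion with parabolic drift \cite{BHL19}, and for heavy-tailed service times a stable process replaces the Brownian motion \cite{BHL17}. The proof in \cite{BHL17} realizes the arrivals as a thinned Poisson process and bounds the discarded points from above and below by a coupling. It then obtains the stable process from a functional central limit theorem (FCLT) for renewal processes, and controls the busy time through the net input of work.

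The closest later work is by Bet \cite{Bet}, who simplified the finite-variance case. He centers the arrivals at their mean, reads off the parabola from a Taylor expansion, and combines a local Donsker theorem with the renewal FCLT and a law of large numbers for the busy time. Strong approximations for light-tailed services are given in \cite{CH}, and exact transforms for a fixed pool size in \cite{BKM}. We are not aware of a second proof of the heavy-tailed limit.

In this paper we prove the theorem of \cite{BHL17} directly from the FCLT for sums of i.i.d.\ variables. The main step is to record the progress of the server by the \emph{fractional} number of customers served. This gives the two exact identities of Lemma~\ref{lem:walk}. One writes the unreflected queue length in terms of a random walk, which makes the renewal FCLT unnecessary. The other expresses the error in the clock of that walk through the queue length itself, which makes a separate study of the busy time unnecessary. The Poisson construction and the coupling are replaced by one application of Doob's inequality.

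Several ingredients are borrowed. The free process and the scaling are those of \cite{BHL17}, and the Taylor expansion of the mean is used as in \cite{Bet}. The martingale in Lemma~\ref{lem:drift} is the classical one for empirical distribution functions \cite{SW}. Linear interpolation in the $M_1$ topology, and the view of a counting process as the inverse of its partial sums, come from Whitt \cite[Sections 6.2 and 13.7]{Whitt}.

\section{Description of the model}
Let $T_1,\dots,T_n$ be i.i.d.\ exponential variables with rate $\lambda$. Customer $i$ arrives at time $nT_i$, so that the initial arrival rate is $\lambda$ and the number of arrivals in $[0,t]$ is
\[
A_n(t)=\sum_{i=1}^n \mathbf 1_{\{nT_i\le t\}}.
\]
A further $m_n$ customers, the head start, are present at time zero. The server takes customers in order of arrival and works whenever one is present. The successive service times $S_1,S_2,\dots$ are i.i.d.\ copies of a nonnegative variable $S$, independent of the arrivals, and satisfy
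\begin{equation}\label{eq:assumptions}
\PP(S>t)=t^{-\alpha}\ell(t),\qquad \alpha\in(1,2),\qquad \lambda\E[S]=1,
\end{equation}
with $\ell$ slowly varying.

Write $D_n(t)$ for the number of services completed in $[0,t]$. The queue length, the idle time and the busy time are
\[
Q_n(t)=m_n+A_n(t)-D_n(t),\qquad I_n(t)=\int_0^t\mathbf 1_{\{Q_n(s)=0\}}\,\mathrm ds,\qquad B_n(t)=t-I_n(t),
\]
and the \emph{free process} is
\[
N_n(t)=Q_n(t)-\lambda I_n(t).
\]
These are the processes of \cite{BHL17}, where $m_n$ is written $N_n(0)$ and $D_n$ is written $\sigma(B_n)$, with $\sigma$ the renewal process of the service times.\footnote{We have made explicit two conventions on which the arXiv version of \cite{BHL17} relies: arrival times are stretched by the factor $n$, and the busy time includes the work of the initial customers. If $\PP(S=0)>0$, then $\sigma(B_n)$ may also count zero-length services of customers who have not yet arrived. It then exceeds $D_n$ by at most the longest run of zeros starting among the first $m_n+n+1$ service times. This is $\OP(\log n)$, so Theorem~\ref{th:main} is the same under either definition.} The reflection map is
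\[
\phi(f)(t)=f(t)-\inf_{s\le t}\min\{f(s),0\}.
\]

\begin{lemma}[Reflection of the free process]\label{lem:reflection}
$Q_n=\phi(N_n)$.
\end{lemma}
\begin{proof}
We must show that $\inf_{s\le t}\min\{N_n(s),0\}=-\lambda I_n(t)$. Since $Q_n\ge0$, we have $N_n(s)\ge-\lambda I_n(t)$ for all $s\le t$, which settles the case $I_n(t)=0$. Otherwise let $g$ be the supremum of the zeros of $Q_n$ in $[0,t]$. As $s\to g$ along these zeros, $N_n(s)=-\lambda I_n(s)\to-\lambda I_n(g)=-\lambda I_n(t)$.
\end{proof}

Time and space are scaled by
\begin{equation}\label{eq:scales}
b_n=n^{\frac{\alpha}{2\alpha-1}}\ell_1(n),\qquad a_n=n^{\frac1{2\alpha-1}}/\ell_2(n),
\end{equation}
where $\ell_1$ and $\ell_2$ are the slowly varying functions of \cite{BHL17}, recalled in Section~\ref{sec:constants}. Put
\[
\mathbf N_n(t)=N_n(b_nt)/a_n,\qquad \mathbf Q_n(t)=Q_n(b_nt)/a_n=\phi(\mathbf N_n)(t).
\]
Let $\D$ be the space of real c\`adl\`ag functions on $[0,\infty)$, and let $\mathcal S$ be the spectrally positive $\alpha$-stable process that arises from the service times in \eqref{eq:fclt} below.

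\begin{theorem}[Stable limit with parabolic drift {\cite[Theorem 1]{BHL17}}]\label{th:main}
Suppose that \eqref{eq:assumptions} holds and that $m_n/a_n\to q_0\ge0$. Define
\[
\mathcal N(t)=q_0+s_\alpha\mathcal S(t)-\frac{\lambda^2}{2}t^2,\qquad s_\alpha=\E[S]^{-1-1/\alpha}.
\]
Then $\mathbf N_n\dconv\mathcal N$ and $\mathbf Q_n\dconv\phi(\mathcal N)$ in $(\D,M_1)$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelim} states the standard results that we use, derives the random-walk representation and fixes the scaling. Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:discussion} notes what else the argument gives.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}\label{sec:notation}
We write $X_n=\oP(c_n)$ if $X_n/c_n\Pconv0$, and $X_n=\OP(c_n)$ if $X_n/c_n$ is tight. The identity function is $\id$, and $[v,w]$ is the segment joining $v$ and $w$, in either order.

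The completed graph of a path is its graph with the jumps filled in by vertical segments. Two paths on $[0,T]$ are at $M_1$ distance at most $\varepsilon$ if their completed graphs can be traversed simultaneously, without backtracking, while staying within $\varepsilon$ in both coordinates. Convergence in $(\D,M_1)$ means convergence on $[0,T]$ for arbitrarily large continuity points $T$ of the limit. It is implied by locally uniform convergence.

We use two textbook facts. First, $\phi$ is continuous on $(\D,M_1)$ \cite[Theorem 13.5.1]{Whitt}. The second is Skorokhod's criterion \cite[Theorem 12.5.1]{Whitt}, which we state with sequences: $x_n\to x$ in $(\D,M_1)$ if and only if, whenever $0\le s_n\le t_n\le u_n$ have a common finite limit $t$,
\begin{itemize}
\item[(a)] $x_n(t_n)\to x(t)$, provided that $x$ is continuous at $t$ (which includes $t=0$);
\item[(b)] the distance from $x_n(t_n)$ to $[x_n(s_n),x_n(u_n)]$ tends to zero.
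\end{itemize}
The following well-known consequence is quick to verify.

\begin{lemma}[Small time changes]\label{lem:timechange}
Let $x_n\to x$, $\theta_n\to\id$ and $y_n\to y$ in $(\D,M_1)$, with $y$ continuous and each $\theta_n$ nonnegative and nondecreasing. Then $x_n\circ\theta_n+y_n\to x+y$ in $(\D,M_1)$.
\end{lemma}
\begin{proof}
Let $s_n\le t_n\le u_n$ tend to $t$. By (a) for $\theta_n$, the times $\theta_n(s_n)\le\theta_n(t_n)\le\theta_n(u_n)$ also tend to $t$, so (a) and (b) pass from $x_n$ to $x_n\circ\theta_n$. By (a) for $y_n$, the values $y_n(s_n)$, $y_n(t_n)$ and $y_n(u_n)$ all tend to $y(t)$. Adding them shifts the limit in (a) by $y(t)$ and changes the distance in (b) by $o(1)$.
\end{proof}

\subsection{FCLT}
Let $\Sigma(k)=S_1+\dots+S_k$ for integers $k\ge0$. By \eqref{eq:assumptions} and the stable FCLT for i.i.d.\ sums \cite[Theorem 4.5.3]{Whitt}, there is a function $c$, regularly varying with index $1/\alpha$, such that as $k\to\infty$
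\begin{equation}\label{eq:fclt}
\frac{\Sigma(\lfloor k\,\cdot\rfloor)-\lfloor k\,\cdot\rfloor\,\E[S]}{c(k)}\dconv\mathcal S\qquad\text{in }(\D,M_1),
\end{equation}
where $\mathcal S$ is a centered, spectrally positive $\alpha$-stable L\'evy process. Extend $\Sigma$ to $[0,\infty)$ by linear interpolation, and define the centered walk
\[
W(s)=\lambda\Sigma(s)-s,\qquad s\ge0.
\]
A step function with mesh $1/k$ is within $M_1$ distance $1/k$ of its linear interpolation, on $[0,T]$ for every integer $T$. Indeed, let the interpolation wait while the step function moves horizontally, and keep the two at equal height during each jump. Hence \eqref{eq:fclt} gives
\begin{equation}\label{eq:fcltW}
W(k\,\cdot)/c(k)\dconv\lambda\mathcal S\qquad\text{in }(\D,M_1).
\end{equation}

\subsection{Random-walk representation of the free process}
Let $r_n(t)\in[0,1)$ be the completed fraction of the service in progress at time $t$, with $r_n(t)=0$ when the server is idle. Define
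\[
\kappa_n(t)=D_n(t)+r_n(t),\qquad Y_n(t)=m_n+A_n(t)-\lambda t+r_n(t).
\]
Thus $\kappa_n$ is the fractional number of customers served. It is nondecreasing and right-continuous.

\begin{lemma}[Two identities]\label{lem:walk}
For all $t\ge0$,
\begin{align}
Q_n(t)&=Y_n(t)+\lambda t-\kappa_n(t),\label{eq:Q}\\
N_n(t)&=Y_n(t)+W(\kappa_n(t)).\label{eq:N}
\end{align}
\end{lemma}
\begin{proof}
Substituting $D_n=\kappa_n-r_n$ in the definition of $Q_n$ gives \eqref{eq:Q}. By time $t$ the server has performed $D_n(t)$ whole services and a fraction $r_n(t)$ of the next one, so $B_n(t)=\Sigma(\kappa_n(t))$. Subtracting $\lambda I_n(t)=\lambda t-\lambda\Sigma(\kappa_n(t))$ from \eqref{eq:Q} gives \eqref{eq:N}.
\end{proof}

\subsection{Determining the scaling constants}\label{sec:constants}
Over a time $b$ the walk fluctuates on the scale $c(b)$, while the shrinking pool costs about $b^2/n$ arrivals. As in \cite{BHL17}, we balance the two. The function $b\mapsto b^2/c(b)$ is regularly varying with index $(2\alpha-1)/\alpha>0$, so it has an asymptotic inverse, regularly varying with the reciprocal index \cite[Theorem 1.5.12]{BGT}. We may therefore choose $b_n$ of the form \eqref{eq:scales} with $b_n^2/c(b_n)\sim n$, and we set $a_n=b_n^2/n$, that is, $\ell_2=\ell_1^{-2}$. Since $1<\alpha<2$, comparing exponents gives
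\begin{equation}\label{eq:relations}
a_n\sim c(b_n)\to\infty,\qquad \frac{a_n}{b_n}=\frac{b_n}{n}\to0,\qquad \frac{b_n}{a_n^2}\to0.
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
Let $k_n=\lceil\lambda b_n\rceil$ and
\[
\mathbf W_n(t)=\frac{W(k_nt)}{a_n},\qquad \theta_n(t)=\frac{\kappa_n(b_nt)}{k_n},\qquad \mathbf Y_n(t)=\frac{Y_n(b_nt)}{a_n}.
\]
In these variables \eqref{eq:N} reads
\begin{equation}\label{eq:split}
\mathbf N_n=\mathbf W_n\circ\theta_n+\mathbf Y_n.
\end{equation}
Regular variation and \eqref{eq:relations} give $c(k_n)/a_n\to\lambda^{1/\alpha}$. Since $\lambda^{1+1/\alpha}=s_\alpha$, it follows from \eqref{eq:fcltW} that
\begin{equation}\label{eq:Wlimit}
\mathbf W_n\dconv s_\alpha\mathcal S\qquad\text{in }(\D,M_1).
\end{equation}
It remains to find the limits of $\mathbf Y_n$ and $\theta_n$. Fix $T>0$, and write $\|f\|=\sup_{t\le b_nT}|f(t)|$.

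\subsection{Drift limit}
\begin{lemma}[The arrival term is a parabola]\label{lem:drift}
With $y(t)=q_0-\lambda^2t^2/2$, we have $\sup_{t\le T}|\mathbf Y_n(t)-y(t)|\Pconv0$.
\end{lemma}
\begin{proof}
Let $p(t)=\PP(nT_1>t)=\mathrm e^{-\lambda t/n}$. The processes $\mathbf 1_{\{nT_i>t\}}/p(t)$ are independent martingales with mean $1$ and variance $1/p(t)-1$. Summing them shows that $M_n(t)=(n-A_n(t))/p(t)-n$ is a centered martingale, and
\[
A_n(t)=n(1-p(t))-p(t)M_n(t).
\]
By Doob's $L^2$ inequality and \eqref{eq:relations},
\[
\E\big[\|M_n\|^2\big]\le4n\big(1/p(b_nT)-1\big)=O(b_n)=o(a_n^2).
\]
Since $b_n/n\to0$ and $b_n^2/n=a_n$, Taylor's formula gives, uniformly in $t\le T$,
\[
n(1-p(b_nt))=\lambda b_nt-\tfrac12\lambda^2t^2a_n+o(a_n).
\]
The claim follows, because $m_n/a_n\to q_0$ and $0\le r_n<1$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{th:main}}
\begin{lemma}[The clock is asymptotically linear]\label{lem:clock}
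We have $\sup_{t\le T}|\theta_n(t)-t|\Pconv0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:drift} gives $\|Y_n\|=\OP(a_n)=\oP(b_n)$. As $Q_n\ge0$, identity \eqref{eq:Q} shows that $\|\kappa_n\|\le2\lambda b_nT$ with probability tending to one. By the strong law of large numbers $W(s)/s\to0$, so $\sup_{s\le2\lambda b_nT}|W(s)|=o(b_n)$ almost surely. Hence $\|N_n\|=\oP(b_n)$ by \eqref{eq:N}. Lemma~\ref{lem:reflection} gives $\|Q_n\|\le2\|N_n\|$, and a second use of \eqref{eq:Q} yields
\[
\|\kappa_n-\lambda\,\id\|\le\|Y_n\|+2\|N_n\|=\oP(b_n).
\]
Now divide by $k_n\sim\lambda b_n$.
\end{proof}

The limits in Lemmas~\ref{lem:drift} and~\ref{lem:clock} are deterministic and $T$ is arbitrary. Together with \eqref{eq:Wlimit}, this gives
\[
(\mathbf W_n,\theta_n,\mathbf Y_n)\dconv(s_\alpha\mathcal S,\id,y)\qquad\text{in }(\D,M_1)^3.
\]
By \eqref{eq:split}, Lemma~\ref{lem:timechange} and the continuous mapping theorem, $\mathbf N_n\dconv s_\alpha\mathcal S+y=\mathcal N$. Continuity of $\phi$ then gives $\mathbf Q_n=\phi(\mathbf N_n)\dconv\phi(\mathcal N)$. \qed

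\section{Discussion}\label{sec:discussion}
Identity \eqref{eq:N} shows where the jumps of the limit come from. During a long service, $\kappa_n$ advances by only one unit, and $N_n$ climbs gradually along a single steep segment of $W$. The $M_1$ topology does not distinguish such a climb from a jump. Because the identity holds throughout each service, no bound on the longest service time is required.

The proof also covers other arrival distributions. Only Lemma~\ref{lem:drift} involves the law of $T_1$. Suppose that
\[
\PP(T_1\le t)=\lambda t-\tfrac12\gamma t^2+o(t^2)\qquad\text{as }t\downarrow0,
\]
for some real $\gamma$, and take $p(t)=\PP(nT_1>t)$. For large $n$ this is positive on $[0,b_nT]$, the process $M_n$ is still a martingale there, and both estimates in the proof of Lemma~\ref{lem:drift} hold with $\gamma$ in place of $\lambda^2$. Theorem~\ref{th:main} therefore holds with drift $-\gamma t^2/2$. This is the heavy-tailed counterpart of the main result of \cite{Bet}.

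\end{document}
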